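\documentclass[10pt, a4paper, twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\HH{\mathfrak{H}}
\def\QQ{\mathcal{Q}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\spe}{sp}

\title[Double solids and stable birational types]
{Quartic double solids determined by their stable birational type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a very general quartic double solid is determined by the isogeny class of its intermediate Jacobian, and that so are almost all quartic and sextic double solids over $\Q$.
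As an application, a very general quartic double solid is stably birational to no other smooth quartic double solid.
This settles the case left open in Voisin's Torelli theorem for stable birational types of Fano threefolds.
The same conclusion holds for a positive proportion of the quartic and sextic double solids over $\Q$.
\end{abstract}
\maketitle

\section{Introduction}
For a smooth projective rationally connected threefold $X$ over $\C$, we write $J(X)$ for its intermediate Jacobian, a principally polarized abelian variety.
Clemens and Griffiths \cite{CG} showed that $J(X)$ is a birational invariant up to Jacobians of curves.
Together with a Torelli theorem, this often recovers a Fano threefold from its birational type.

Two varieties $X$ and $X'$ are \emph{stably birational} if $X\times \P^{r}$ and $X'\times \P^{r'}$ are birational for some $r,r'$.
The argument of Clemens and Griffiths does not apply to this relation.
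Shinder \cite{S} proved that the stable birational type of hypersurfaces of a given degree and dimension varies as soon as one of them is stably irrational.
Recently, Voisin \cite[Theorem 1.3]{V2} proved that a very general cubic threefold, quartic threefold or sextic double solid is determined, within its family, by its stable birational type.
She shows that stably birational members have isogenous intermediate Jacobians, and concludes by a variational Torelli theorem.
No such theorem is known for quartic double solids, because of the exception for quartics in Donagi's method \cite{Do}.
For them, Voisin obtains only a finiteness statement, both for isogeny classes and for stable birational types.

Here we prove uniqueness in this remaining case, by a method which also works over $\Q$.
For a form $f$ of degree $d\in\{4,6\}$ in four variables, let $X_{f}$ be the double cover $w^{2}=f$ of $\P^{3}$.
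We call it a \emph{double solid of degree $d$}.
Densities of sets of integral forms are computed in boxes $[-T,T]^{N}$ of coefficients, with $T\to\infty$.

\begin{thm}[=Theorem \ref{t'}]\label{t}
Let $d\in\{4,6\}$.
For a very general complex form $f$ of degree $d$, and also for a set of integral forms $f$ of density one, every smooth complex double solid $X'$ of degree $d$ with $J(X')$ isogenous to $J(X_{f})$ is isomorphic to $X_{f}$.
\end{thm}

Isogenies are not required to respect the polarizations.
For very general sextics the statement is due to Voisin \cite[Theorem 4.1]{V2}.
Earlier results of this kind concern very general Jacobians \cite{BP}, and very general hyperelliptic Jacobians and cubic threefolds \cite{NP}.

Our proof makes no infinitesimal computation.
We use the monodromy group to show that the isogeny is a multiple of a polarized isomorphism, and then apply the ordinary generic Torelli theorem.
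The underlying principle, that a subvariety with large monodromy is not preserved by nontrivial Hecke correspondences unless it is special, is familiar from work on the Andr\'e--Oort conjecture \cite{EY}.
Over $\Q$ we combine large Galois images with the equidistribution of Hecke points, an idea which appears in work of Pink \cite{P}.

The main application is the following.

\begin{cor}[=Corollary \ref{c'}]\label{c}
Let $d\in\{4,6\}$.
For a very general complex form $f$ of degree $d$, and also for a set of integral forms $f$ of positive density, every smooth complex double solid of degree $d$ which is stably birational to $X_{f}$ over $\C$ is isomorphic to $X_{f}$.
\end{cor}

A statement about very general members gives no information on any member defined over $\overline{\Q}$.
As far as we know, the corollary provides the first Fano threefolds over a number field which are singled out, in a moduli space of positive dimension, by their stable birational type.
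To deduce it from Theorem \ref{t} we follow Voisin's strategy \cite{V1,V2}, with a degeneration in mixed characteristic.
Reduction modulo a prime was used to prove stable irrationality over number fields in \cite{CTP}, and to prove congruences for the classes of algebraic cycles in \cite{T,OS}.

Section 2 collects what we need about double solids: their monodromy, their period map, and a nodal member over a finite field.
Section 3 contains the proof of Theorem \ref{t}.
In Section 4 we establish a parity condition on self-correspondences and deduce Corollary \ref{c}.

Varieties are complex unless another base is indicated. Tate twists are omitted.

\section{Geometry of double solids}

We fix $d\in\{4,6\}$ and use the following notation:
\begin{itemize}
\item[-] $N=\binom{d+3}{3}$, and $B\subset \A^{N}$ is the open set of forms defining smooth surfaces;
\item[-] $g=10$ if $d=4$, and $g=52$ if $d=6$;
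\item[-] $A_{g}$ is the coarse moduli space of principally polarized abelian varieties of dimension $g$.
\end{itemize}
For $f\in B$, the threefold $X_{f}$ is Fano.
Its integral cohomology is torsion-free, with $b_{1}=b_{5}=0$ and $b_{3}=2g$ (see \cite{C}).
Let
\[
\mu\colon B\rightarrow A_{g},\qquad f\mapsto J(X_{f})
\]
be the period map, and let $\QQ$ be the Zariski closure of its image.
Since $\mu$ is constant on $\GL_{4}$-orbits, $\dim \QQ\leq N-16<g(g+1)/2$.
In particular, $\QQ\neq A_{g}$.

\begin{lem}\label{lmon}
Let $V=H_{3}(X_{f},\Z)$.
The monodromy group $\Gamma\subset \Sp(V)$ of the family over $B$ has finite index, and it acts irreducibly on $V/\ell V$ for every prime $\ell$.
\end{lem}
\begin{proof}
Recall that a \emph{vanishing lattice} is a lattice with an alternating form and a generating subset $\Delta$ such that $\langle\delta,\delta'\rangle=1$ for some $\delta,\delta'\in\Delta$, and such that $\Delta$ is a single orbit of the group $\Gamma_{\Delta}$ generated by the transvections along its elements.
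By a theorem of Janssen \cite[Theorem 2.5]{J}, if the form is unimodular, then $\Gamma_{\Delta}$ contains the principal congruence subgroup of level two.

Choose a general linear form $l(x_{1},x_{2},x_{3})$ and consider the pencil
\[
f_{t}=x_{1}^{d}+x_{2}^{d}+x_{3}^{d}+x_{0}^{d-1}l-tx_{0}^{d}.
\]
The divisor $D=\{x_{0}=0\}$ in $X_{f_{t}}$ is a smooth simply connected surface which does not depend on $t$.
The complements $M_{t}=X_{f_{t}}\setminus D$ are the fibers of a Morsification of the quasi-homogeneous singularity $x_{1}^{d}+x_{2}^{d}+x_{3}^{d}-w^{2}$.
For general $t$, the vanishing cycles therefore make $H_{3}(M_{t},\Z)$ a vanishing lattice \cite{AGV,J}.
The Thom isomorphism gives $H_{3}(X_{f_{t}},M_{t};\Z)=H_{1}(D,\Z)=0$, so $H_{3}(M_{t},\Z)$ surjects onto $H_{3}(X_{f_{t}},\Z)$.
Hence $V$ is a unimodular vanishing lattice.
The Picard--Lefschetz formula shows that $\Gamma_{\Delta}\subset\Gamma$, and the first assertion follows.

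Let $W\subset V/\ell V$ be a $\Gamma$-stable subspace containing a vector $v\neq 0$.
As $\Delta$ generates $V$ and the form is unimodular, $\langle v,\delta\rangle\neq 0$ for some $\delta\in\Delta$.
Applying the transvection along $\delta$ to $v$, we see that $W$ contains the image of $\delta$.
It then contains the image of the whole orbit $\Delta$, so $W=V/\ell V$.
\end{proof}

\begin{lem}\label{ltor}
There is a proper Zariski closed subset $Z\subset \QQ$ such that $X_{f}\simeq X_{f'}$ whenever $f,f'\in B$ satisfy $\mu(f)=\mu(f')\notin Z$.
\end{lem}
\begin{proof}
The generic Torelli theorem says that the map from $M=B/\GL_{4}$ to $\QQ$ is birational.
See \cite{D} for $d=4$ and \cite[Theorem 4.1]{V2} for $d=6$.
Let $M^{\circ}\subset M$ be a dense open subset on which this map is injective.
The closure $Z$ of the image of $M\setminus M^{\circ}$ has dimension less than $\dim M=\dim \QQ$, and it has the required property.
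\end{proof}

We next turn to arithmetic.
The intermediate Jacobian of a geometrically rationally connected threefold descends, with its polarization, to the field of definition of the threefold \cite{ACV,BW}.
We apply this to the generic double solid and spread out.
This gives a principally polarized abelian scheme $\mathcal{J}$ over a dense open subset $B^{\circ}\subset B$, both defined over $\Q$, whose moduli map is $\mu$.
In particular, $\QQ$ is defined over $\Q$.

\begin{lem}\label{lgal}
There is an integer $m\geq 1$ with the following property.
For $f$ in a subset of $\Z^{N}\cap B^{\circ}$ of density one, the image of $\Gal(\overline{\Q}/\Q)$ acting on the torsion points of $\mathcal{J}_{f}$ contains the kernel of $\Sp_{2g}(\widehat{\Z})\rightarrow \Sp_{2g}(\Z/m)$.
\end{lem}
\begin{proof}
Let $H\subset \GSp_{2g}(\widehat{\Z})$ be the image of the arithmetic fundamental group of $B^{\circ}$.
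It meets $\Sp_{2g}(\widehat{\Z})$ in an open subgroup by Lemma \ref{lmon}, and its similitude character is the cyclotomic character.
Thus $H$ is open.

We use \cite[Theorem 1.1]{LSTX}: for a non-isotrivial family of principally polarized abelian varieties over an open subset of $\A^{N}_{\Q}$ with $H$ open, there is an integer $\delta$ such that the Galois image of the fiber has index $\delta$ in $H$ for a set of integral points of density one.
The group $H\cap \Sp_{2g}(\widehat{\Z})$ is topologically finitely generated, so it has finitely many open subgroups of index at most $\delta$.
Their intersection contains a principal congruence subgroup.
\end{proof}

Finally, we need one singular double solid.

\begin{lem}\label{lAM}
There exist an odd prime $p$ and a form $\overline{f}$ of degree $d$ over $\F_{p}$ with the following property.
Over $\overline{\F}_{p}$, the smooth locus $U$ of $X_{\overline{f}}$ has a smooth projective compactification $Y$ such that $Y\setminus U$ is a disjoint union of smooth quadric surfaces and $H^{3}(Y,\Z_{2})$ has nonzero torsion.
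\end{lem}
\begin{proof}
There is a complex double solid of degree $d$ with only ordinary double points whose blow-up at these points has nonzero $2$-torsion in $H^{3}(-,\Z)$.
This is due to Artin--Mumford \cite{AM} for $d=4$; for $d=6$, see \cite{B}.
Choose a finitely generated subring $R\subset \C$ containing $1/2$, over which the double solid and its nodes are defined.
After localizing $R$, the locus where the double solid is not smooth over $R$ is a union of disjoint sections.
Moreover, the blow-up along these sections is smooth and projective over $R$, and its exceptional divisors are smooth quadrics.
By the Chebotarev theorem, $R$ admits a homomorphism to $\F_{p}$ for some odd prime $p$.
The corresponding fiber is as required, by smooth and proper base change.
\end{proof}

\section{Proof of Theorem \ref{t}}

We begin with notation for Hecke correspondences:
\begin{itemize}
\item[-] $(V,\omega)$ is a unimodular symplectic lattice of rank $2g$, and $G=\Sp(V_{\R})$;
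\item[-] $\Gamma(m)\subset \Sp(V)$ is the principal congruence subgroup of level $m$, so that $\Gamma(1)=\Sp(V)$;
\item[-] $\HH$ is the Siegel space of complex structures on $V_{\R}$ polarized by $\omega$;
\item[-] $\pi\colon \HH\rightarrow A_{g}$ sends $\tau$ to the abelian variety $A_{\tau}=(V_{\R},\tau)/V$;
\item[-] $G_{\Q}^{+}\subset \GSp(V_{\Q})$ is the group of elements $a$ with multiplier $\nu(a)>0$.
\end{itemize}
An element $a\in G_{\Q}^{+}$ acts on $\HH$ through $a/\sqrt{\nu(a)}\in G$, and we have
\[
A_{a\tau}\simeq (V_{\R},\tau)/a^{-1}V,
\]
with the polarization $\nu(a)\omega$.
We call $a$ \emph{trivial} if $a\in \Q^{\times}\Gamma(1)$.
In this case $\pi(a\tau)=\pi(\tau)$.

Suppose that $\End(A_{\tau})=\Z$.
An abelian variety isogenous to $A_{\tau}$ is of the form $(V_{\R},\tau)/L$ for a lattice $L\subset V_{\Q}$, and all its polarizations are rational multiples of $\omega$.
It thus has at most one principal polarization.
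If it has one, then a symplectic basis of $L$ identifies it with $A_{a\tau}$ for some $a\in G_{\Q}^{+}$.

For $a\in G_{\Q}^{+}$, we set
\[
\QQ_{a}=\{\pi(\tau)\mid \tau\in\HH,\ \pi(\tau)\in \QQ,\ \pi(a\tau)\in \QQ\}.
\]
This set depends only on the double coset $\Q^{\times}\Gamma(1)a\Gamma(1)$.
It is Zariski closed in $\QQ$, because a Hecke correspondence is algebraic and finite over both factors.

\begin{prop}\label{phecke}
If $\QQ_{a}=\QQ$, then $a$ is trivial.
\end{prop}
\begin{proof}
Lift $\mu$ to a map $\widetilde{\mu}\colon \widetilde{B}\rightarrow \HH$ on the universal cover of $B$.
Its image lies in an irreducible component $\widetilde{\QQ}$ of the analytic set $\pi^{-1}(\QQ)$.
Since $\widetilde{\mu}$ has generic rank $\dim \QQ$, this component is unique, and so it is stable under the monodromy group $\Gamma$.
The set $\Gamma(1)\widetilde{\QQ}$ is a union of components of $\pi^{-1}(\QQ)$, hence is closed.
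Its image in $A_{g}$ is then closed and contains $\mu(B)$, which is dense in $\QQ$ for the classical topology.
Therefore
\[
\pi^{-1}(\QQ)=\Gamma(1)\widetilde{\QQ}.
\]

Assume that $\QQ_{a}=\QQ$.
Then each point of $\widetilde{\QQ}$ is sent into $\widetilde{\QQ}$ by some element of the countable set $\Gamma(1)a\Gamma(1)$.
By the Baire theorem and the irreducibility of $\widetilde{\QQ}$, a single element works for all points.
We replace $a$ by this element.
Comparing dimensions, we get $a\widetilde{\QQ}=\widetilde{\QQ}$.

Let $S\subset G$ be the stabilizer of $\widetilde{\QQ}$.
It is a closed subgroup containing $\Gamma$.
By Lemma \ref{lmon}, the group $\Gamma$ is a Zariski dense lattice in $G$.
The Lie algebra of $S$ is therefore an ideal in the simple Lie algebra of $G$.
We have $S\neq G$, because $G$ acts transitively on $\HH$ and $\QQ\neq A_{g}$.
Hence $S$ is discrete, and the lattice $\Gamma$ has finite index in it.

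We claim that every $\Gamma$-stable lattice $L\subset V_{\Q}$ is a rational multiple of $V$.
Indeed, after scaling, $L\subset V$ and $L\not\subset \ell V$ for every prime $\ell$.
By Lemma \ref{lmon}, the lattice $L$ surjects onto $V/\ell V$ for all $\ell$, so $L=V$.

Now let $S_{1}=S\cap \Sp(V_{\Q})$.
The sum of the lattices $sV$, for $s$ in the finite set $S_{1}/\Gamma$, is an $S_{1}$-stable lattice.
It is a multiple of $V$ by the claim, so $S_{1}$ preserves $V$.
Since $a\widetilde{\QQ}=\widetilde{\QQ}$, the element $a$ normalizes $S_{1}$.
It follows that $aV$ is stable under $S_{1}$, and in particular under $\Gamma$.
By the claim again, $aV=cV$ for some $c\in \Q^{\times}$.
Then $c^{-1}a$ preserves $V$ and has positive multiplier, so it lies in $\Gamma(1)$.
\end{proof}

For rational points, we must reduce to finitely many of the sets $\QQ_{a}$.

\begin{prop}\label{pequi}
Let $m\geq 1$ and let $\Omega\subset \HH$ be compact.
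Consider the elements $a\in G_{\Q}^{+}$ for which there exists $\tau\in \Omega$ with
\[
\pi(a\gamma\tau)\in \QQ\quad\text{for all }\gamma\in\Gamma(m).
\]
They lie in finitely many double cosets $\Q^{\times}\Gamma(1)a\Gamma(1)$.
\end{prop}
\begin{proof}
Suppose that $a_{1},a_{2},\ldots$ are such elements, in distinct double cosets, with associated points $\tau_{i}\in\Omega$.
Put $\Gamma'=\Gamma(m)$ and $\Gamma'_{i}=\Gamma'\cap a_{i}^{-1}\Gamma'a_{i}$.

We first show that $[\Gamma':\Gamma'_{i}]\rightarrow\infty$.
Otherwise, as $\Gamma'$ is finitely generated, infinitely many $\Gamma'_{i}$ are equal to a single subgroup $\Gamma''$ of finite index.
This subgroup preserves the corresponding lattices $a_{i}^{-1}V$, no two of which are homothetic.
On the other hand, $\Gamma''$ acts irreducibly on $V_{\C}$, so its $\Z$-span contains $e\End(V)$ for some $e\geq 1$.
A $\Gamma''$-stable lattice $L$ can be scaled so that $\End(V)L=V$, and then $eV\subset L\subset V$.
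This leaves finitely many homothety classes, a contradiction.

Set $b_{i}=a_{i}/\sqrt{\nu(a_{i})}\in G$.
Since $[\Gamma':\Gamma'_{i}]\rightarrow\infty$, the equidistribution theorem for Hecke points \cite{COU,EO} says that the finite sets $\Gamma'\backslash\Gamma' b_{i}\Gamma'$ become equidistributed in $\Gamma'\backslash G$ for the invariant probability measure.

Fix $\tau_{0}\in \HH$.
Passing to a subsequence, we can write $\tau_{i}=h_{i}\tau_{0}$ with $h_{i}\rightarrow h$ in $G$.
The set
\[
F=\{\Gamma' y\mid y\in G,\ \pi(y\tau_{0})\in \QQ\}
\]
is a proper closed subset of $\Gamma'\backslash G$.
So there are a nonempty open subset $O\subset \Gamma'\backslash G$ and a neighbourhood $O'$ of $h$ with $OO'\cap F=\emptyset$.
For large $i$, we have $h_{i}\in O'$, and $\Gamma' b_{i}\gamma\in O$ for some $\gamma\in\Gamma'$.
Then $\pi(a_{i}\gamma\tau_{i})\notin \QQ$, contrary to the choice of $\tau_{i}$.
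\end{proof}

\begin{thm}\label{t'}
For very general $f\in B(\C)$, and also for $f$ in a subset of $\Z^{N}\cap B$ of density one, the following statements hold:
\begin{enumerate}
\item[(i)] $\End(J(X_{f}))=\Z$;
\item[(ii)] $\mu(f)$ is the only point of $\QQ$ isogenous to $J(X_{f})$;
\item[(iii)] if $f'\in B(\C)$ and $J(X_{f'})$ is isogenous to $J(X_{f})$, then $X_{f'}\simeq X_{f}$.
\end{enumerate}
\end{thm}
\begin{proof}
A proper Zariski closed subset of $B$ meets $\Z^{N}$ in a set of density zero.
In both cases we may therefore assume that $\mu(f)\notin Z$, where $Z$ is as in Lemma \ref{ltor}.
Then (iii) follows from (ii).

Let $f$ be very general.
Every endomorphism of $J(X_{f})$ commutes with a subgroup of finite index in $\Gamma$, which gives (i).
Write $\mu(f)=\pi(\tau)$.
A point of $\QQ$ isogenous to $J(X_{f})$ is of the form $\pi(a\tau)$, and then $\mu(f)\in \QQ_{a}$.
By Proposition \ref{phecke}, the countably many sets $\mu^{-1}(\QQ_{a})$ with $a$ nontrivial are proper closed subsets of $B$.
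As $f$ avoids them, $a$ is trivial, and (ii) follows.

We now consider integral forms. Fix $\eta>0$.
Choose a closed cone $C\subset \R^{N}$ with $C\setminus\{0\}\subset B(\R)$ whose integral points have lower density at least $1-\eta$.
Since $\mu$ is invariant under scaling, $\mu(C\setminus\{0\})$ is compact.
It is thus contained in $\pi(\Omega)$ for a compact subset $\Omega\subset \HH$.
Take $m$ as in Lemma \ref{lgal}.
Let $a_{1},\ldots,a_{r}$ represent the nontrivial double cosets given by Proposition \ref{pequi} for $m$ and $\Omega$.

Consider the forms $f\in C\cap \Z^{N}\cap B^{\circ}$ which satisfy the conclusion of Lemma \ref{lgal} and for which
\begin{equation}\label{eavoid}
\mu(f)\notin \QQ_{a_{1}}\cup\cdots\cup \QQ_{a_{r}}.
\end{equation}
By Lemma \ref{lgal} and Proposition \ref{phecke}, they have lower density at least $1-\eta$.
As $\eta$ is arbitrary, it suffices to prove (i) and (ii) for these forms.

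Let $A=\mathcal{J}_{f}$, an abelian variety over $\Q$.
An endomorphism of $A_{\C}$ is defined over a number field, so it commutes with an open subgroup of $\Sp_{2g}(\widehat{\Z})$.
This gives (i).

Identify $A_{\C}$ with $A_{\tau}$ for some $\tau\in\Omega$, and suppose that $\pi(a\tau)\in \QQ$.
After scaling $a$, we have $a^{-1}V\supset V$.
Then $A_{a\tau}$ is the quotient of $A_{\C}$ by the finite group $\Phi=a^{-1}V/V$.
In particular, $\pi(a\tau)$ is a $\overline{\Q}$-point of $\QQ$.
Given $\gamma\in\Gamma(m)$, there is $\sigma\in\Gal(\overline{\Q}/\Q)$ which acts as $\gamma^{-1}$ on the torsion subgroup $V_{\Q}/V$ of $A(\overline{\Q})$.
The conjugate of $A_{\overline{\Q}}/\Phi$ by $\sigma$ is $A_{\overline{\Q}}/\gamma^{-1}\Phi$.
By uniqueness of principal polarizations,
\[
\sigma(\pi(a\tau))=\pi(a\gamma\tau).
\]
Since $\QQ$ is defined over $\Q$, all the points $\pi(a\gamma\tau)$ with $\gamma\in\Gamma(m)$ lie in $\QQ$.
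Hence $a$ is trivial or lies in the double coset of some $a_{j}$.
The second case would give $\mu(f)\in \QQ_{a_{j}}$, which is excluded by \eqref{eavoid}.
This proves (ii).
\end{proof}

\section{Application to stable birational types}

Stable birational equivalence enters through the following result.

\begin{thm}[Voisin, {\cite[Appendix]{S}}, {\cite[Theorem 3.1]{V2}}]\label{tV}
Let $X$ and $X'$ be stably birational smooth projective varieties of dimension $n$.
Then there are correspondences $\Theta\in CH^{n}(X\times X')$ and $\Theta'\in CH^{n}(X'\times X)$ such that
\[
\Theta'\circ\Theta=\Delta_{X}+W\quad\text{in }CH^{n}(X\times X),
\]
where $W$ is supported on $D\times X$ for a proper closed subset $D\subset X$.
\end{thm}

We now construct an invariant modulo two which separates $\Delta_{X}$ from all such cycles $W$.
This is a mixed characteristic version of the nodal specialization theorem of \cite{V1}.
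Fix $p$, $\overline{f}$, $U$ and $Y$ as in Lemma \ref{lAM}.

\begin{prop}\label{ppar}
Let $f\in B(\Q_{p})$ have coefficients in $\Z_{p}$ and reduction $\overline{f}$.
Let $X$ be the double solid $X_{f}$ over $K=\overline{\Q}_{p}$.
There is a homomorphism
\[
\epsilon\colon H^{6}(X\times X,\Z/2)\rightarrow \Z/2
\]
such that
\begin{enumerate}
\item[(i)] $\epsilon$ vanishes on $H^{i}(X,\Z/2)\otimes H^{6-i}(X,\Z/2)$ for $i\neq 3$;
\item[(ii)] $\epsilon([\Delta_{X}])=1$;
\item[(iii)] $\epsilon([W])=0$ for every three-dimensional subvariety $W\subset X\times X$ which does not dominate the first factor.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal{O}$ be the valuation ring of $K$, with residue field $\kappa=\overline{\F}_{p}$.
For a smooth $\mathcal{O}$-scheme $\mathcal{V}$, the restriction $H^{*}(\mathcal{V},\Z/2)\rightarrow H^{*}(\mathcal{V}_{K},\Z/2)$ is an isomorphism by smooth base change, because $K$ is algebraically closed.
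Composing its inverse with restriction to the special fiber gives a ring homomorphism
\[
\spe\colon H^{*}(\mathcal{V}_{K},\Z/2)\rightarrow H^{*}(\mathcal{V}_{\kappa},\Z/2),
\]
which commutes with pullbacks.
It sends the class of a subvariety to the class of the special fiber of its flat closure, since classes of relative cycles commute with base change \cite[Cycle, 2.3]{SGA}.
We apply this to the smooth locus $\mathcal{U}$ of the $\mathcal{O}$-scheme $X_{f}$, and to $\mathcal{U}\times_{\mathcal{O}}\mathcal{U}$.
Note that $\mathcal{U}_{K}=X$ and $\mathcal{U}_{\kappa}=U$.

Choose a torsion class $t\in H^{3}(Y,\Z_{2})$ which is not divisible by $2$.
Its image $\overline{t}\in H^{3}(Y,\Z/2)$ is nonzero.
By Poincar\'e duality, there is $s\in H^{3}(Y,\Z/2)$ with $\deg(s\cup \overline{t})=1$.
Since $Y\setminus U$ has no odd cohomology, $s$ and $\overline{t}$ lift to classes $s_{c},t_{c}\in H^{3}_{c}(U,\Z/2)$.
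Their external product lies in $H^{6}_{c}(U\times U,\Z/2)$, and we define
\[
\epsilon(\theta)=\deg\big(\spe(\theta)\cup (s_{c}\times t_{c})\big).
\]

Property (i) holds because $\spe$ respects external products and $H^{j}_{c}(U,\Z/2)=0$ for $j>6$.

Let $W\subset X\times X$ be a three-dimensional subvariety.
Write $W_{0}$ for the cycle on $Y\times Y$ obtained by specializing $W$ to $U\times U$ and taking closures.
Then
\begin{equation}\label{eeps}
\epsilon([W])=\deg\big([W_{0}]\cup(s\times \overline{t})\big)=\deg\big(s\cup W_{0}^{*}\overline{t}\,\big).
\end{equation}
For $W=\Delta_{X}$ we have $W_{0}=\Delta_{Y}$, which gives (ii).

Suppose that $W\subset D\times X$ with $\dim D\leq 2$.
The special fiber of the flat closure of $D$ again has dimension at most two.
So each component $W'$ of $W_{0}$ projects onto a subvariety $T$ of codimension $c\geq 1$ in the first factor $Y$.
Let $\widetilde{T}$ be a resolution of $T$, which exists as $\dim T\leq 2$, and let $j\colon \widetilde{T}\rightarrow Y$ be the induced map.
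There is a subvariety $\widetilde{W}\subset \widetilde{T}\times Y$ mapping birationally onto $W'$, and
\[
W'^{*}t=j_{*}\widetilde{W}^{*}t,\qquad \widetilde{W}^{*}t\in H^{3-2c}(\widetilde{T},\Z_{2}).
\]
This last group is torsion-free for $c=1$ and zero for $c\geq 2$.
As $t$ is torsion, we get $W'^{*}t=0$.
Now (iii) follows from \eqref{eeps}.
\end{proof}

\begin{cor}\label{c'}
Let $f$ be a very general complex form of degree $d$, or an integral form which belongs to the set of density one of Theorem \ref{t'} and reduces to $\overline{f}$ modulo $p$.
Then every smooth complex double solid $X'$ of degree $d$ which is stably birational to $X_{f}$ is isomorphic to $X_{f}$.
The integral forms in question have density $p^{-N}$.
\end{cor}
\begin{proof}
We first choose a field isomorphism $\C\simeq \overline{\Q}_{p}$ which takes $f$ to a form over $\Z_{p}$ with reduction $\overline{f}$.
If $f$ is integral, any isomorphism will do.
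If $f$ is very general, its coefficients are algebraically independent over $\Q$.
Since residue classes in $\Z_{p}$ are uncountable, $\overline{f}$ has a lift with algebraically independent coefficients, and we can send $f$ to this lift.
Thus Proposition \ref{ppar} applies to $X=X_{f}$.

Take $\Theta$ and $\Theta'$ as in Theorem \ref{tV}.
By Proposition \ref{ppar} (ii) and (iii), we have $\epsilon([\Theta'\circ\Theta])=1$.
By (i), the K\"unneth component of $[\Theta'\circ\Theta]$ in $H^{3}(X,\Z/2)\otimes H^{3}(X,\Z/2)$ is nonzero.
As $H^{*}(X,\Z)$ is torsion-free, $\Theta'\circ\Theta$ acts on $H^{3}(X,\Z)$ by a nonzero endomorphism.
Hence
\[
\Theta_{*}\colon H^{3}(X,\Q)\rightarrow H^{3}(X',\Q)
\]
is a nonzero morphism of Hodge structures, and it induces a nonzero homomorphism $J(X)\rightarrow J(X')$.
The abelian variety $J(X)$ is simple by Theorem \ref{t'} (i), and it has the same dimension as $J(X')$.
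So this homomorphism is an isogeny, and $X'\simeq X$ by Theorem \ref{t'} (iii).

The last assertion holds because a congruence class modulo $p$ has density $p^{-N}$.
\end{proof}

We close with a statement for other families.
Consider a smooth projective family of rationally connected threefolds with torsion-free $H^{3}$ over a smooth connected base.
Assume that its period map does not dominate $A_{g}$, and that its monodromy group satisfies the conclusion of Lemma \ref{lmon}.
These are the only properties used in Proposition \ref{phecke} and in the very general case of Theorem \ref{t'} (i) and (ii).
Assume also that a very general fiber $X$ has no cohomological decomposition of the diagonal.
Then \cite[Proposition 1.6]{V2} gives a nonzero homomorphism $J(X)\rightarrow J(X')$ for every fiber $X'$ stably birational to $X$.
It follows that $J(X)$ and $J(X')$ are isomorphic as principally polarized abelian varieties.

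\begin{thebibliography}{LSTX}

\bibitem[ACV]{ACV} J. Achter, S. Casalaina-Martin, C. Vial, \emph{On descending cohomology geometrically}, Compos. Math. 153 (2017).

\bibitem[AGV]{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \emph{Singularities of differentiable maps, Vol. II}, Birkh\"auser, 1988.

\bibitem[AM]{AM} M. Artin, D. Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. 25 (1972).

\bibitem[BP]{BP} F. Bardelli, G. P. Pirola, \emph{Curves of genus $g$ lying on a $g$-dimensional Jacobian variety}, Invent. Math. 95 (1989).

\bibitem[B]{B} A. Beauville, \emph{A very general sextic double solid is not stably rational}, Bull. London Math. Soc. 48 (2016).

\bibitem[BW]{BW} O. Benoist, O. Wittenberg, \emph{The Clemens--Griffiths method over non-closed fields}, Algebr. Geom. 7 (2020).

\bibitem[C]{C} C. H. Clemens, \emph{Double solids}, Adv. Math. 47 (1983).

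\bibitem[CG]{CG} C. H. Clemens, P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).

\bibitem[COU]{COU} L. Clozel, H. Oh, E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. 144 (2001).

\bibitem[CTP]{CTP} J.-L. Colliot-Th\'el\`ene, A. Pirutka, \emph{Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem[D]{D} O. Debarre, \emph{Sur le th\'eor\`eme de Torelli pour les solides doubles quartiques}, Compositio Math. 73 (1990).

\bibitem[SGA]{SGA} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Do]{Do} R. Donagi, \emph{Generic Torelli for projective hypersurfaces}, Compositio Math. 50 (1983).

\bibitem[EY]{EY} B. Edixhoven, A. Yafaev, \emph{Subvarieties of Shimura varieties}, Ann. of Math. 157 (2003).

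\bibitem[EO]{EO} A. Eskin, H. Oh, \emph{Ergodic theoretic proof of equidistribution of Hecke points}, Ergodic Theory Dynam. Systems 26 (2006).

\bibitem[J]{J} W. A. M. Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. 266 (1983).

\bibitem[LSTX]{LSTX} A. Landesman, A. Swaminathan, J. Tao, Y. Xu, \emph{Surjectivity of Galois representations in rational families of abelian varieties}, Algebra Number Theory 13 (2019).

\bibitem[NP]{NP} J. C. Naranjo, G. P. Pirola, \emph{Hyperelliptic Jacobians and isogenies}, Adv. Math. 335 (2018).

\bibitem[OS]{OS} J. C. Ottem, F. Suzuki, \emph{A pencil of Enriques surfaces with non-algebraic integral Hodge classes}, Math. Ann. 377 (2020).

\bibitem[P]{P} R. Pink, \emph{A combination of the conjectures of Mordell--Lang and Andr\'e--Oort}, in: Geometric methods in algebra and number theory, Progr. Math. 235, Birkh\"auser, 2005.

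\bibitem[S]{S} E. Shinder, \emph{Variation of stable birational types of hypersurfaces}, with an appendix by C. Voisin, in: Recent developments in algebraic geometry, Cambridge Univ. Press, 2022.

\bibitem[T]{T} B. Totaro, \emph{On the integral Hodge and Tate conjectures over a number field}, Forum Math. Sigma 1 (2013).

\bibitem[V1]{V1} C. Voisin, \emph{Unirational threefolds with no universal codimension $2$ cycle}, Invent. Math. 201 (2015).

\bibitem[V2]{V2} C. Voisin, \emph{On the stable birational type of Fano threefolds}, arXiv:2611.14417.

\end{thebibliography}
\end{document}
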